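\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bk}{\mathbf k}
\newcommand{\bd}{\mathbf d}
\newcommand{\bS}{\mathbf S}
\newcommand{\cH}{\mathcal H}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\CE}{CE}
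\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
Lazarev and Tang showed that, in characteristic zero, the dualizing complex of a finite-dimensional graded Lie algebra is its Berezinian, acted on by the supertrace. We study the dualizing complex of an $L_\infty$-algebroid $\g$ of finite rank over an arbitrary commutative ring. It is the Berezinian, acted on by the divergence, whenever the differential of $\g$ vanishes on even elements, and for every $\g$ in positive characteristic. In general it is not a line. Over any $\mathbb Q$-algebra we compute it for every $\g$: the Berezinian has to be tensored with the local de Rham complex of the stabilizer of the zero Maurer-Cartan element. As a consequence, the dualizing complex of a non-negatively graded $Q$-manifold is a line if and only if the even-to-odd part of the differential of $\g$ has constant rank.
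\end{abstract}

\title{Duality for $L_\infty$-algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a finite-dimensional Lie algebra over a field $\bk$, with enveloping algebra $U$. Poincar\'e duality for $\g$, due to Koszul \cite{Kos} and Hazewinkel \cite{Haz}, comes down to a calculation of the right $U$-module $\RHom_U(\bk,U)$, called the \emph{dualizing complex}. It is the top exterior power of $\g^*$, on which $\g$ acts by the trace of the adjoint representation.

This calculation has been extended in two directions. In the first, the field is replaced by a commutative ring on which $\g$ acts by derivations. This leads to duality for Lie-Rinehart algebras and Lie algebroids \cite{Hue,ELW}, and to Chemla's theorem \cite{Che} for their $\mathbb Z/2$-graded analogues, where the top exterior power becomes the Berezinian. The second direction is homotopical and belongs to the theory of Gorenstein differential graded (dg) algebras \cite{BCL}. Lazarev and Tang \cite[Theorem 5.11]{LT} identify the dualizing complex of a finite-dimensional graded Lie algebra over a field of characteristic zero with the Berezinian, acted on by the supertrace. They also treat connective dg Lie algebras, conjecture a version for $L_\infty$-algebras, and ask how their results are related to those on Lie algebroids and $Q$-manifolds.

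The two directions meet in the notion of an $L_\infty$-algebroid $(\g,\ell)$ of finite rank over a commutative ring $A$. Such an algebroid has an enveloping dg algebra $U$ and a dualizing complex
\[
\bd=\RHom_U(A,U).
\]
It also has a Berezinian $\Ber(\g)$. This is an invertible $A$-module, placed in a single degree, on which $U$ acts from the right through the divergence of $\ell$. The divergence is familiar from the theory of modular classes, see \cite{Bru,CL}. All the results above suggest that $\bd$ should always be a shift of $\Ber(\g)$. We show that this is false, and determine what holds instead. The answer is governed by the component
\[
\phi:\g_{\ev}\to\g_{\od}
\]
of the differential of $\g$ that goes from even to odd elements.

Our first result (Theorem \ref{thm:anyring}) is that $\bd\simeq\Ber(\g)$ if $\phi=0$, over any ring $A$, and that $\bd\simeq\Ber(\g)$ for all $\g$ if $A$ has positive characteristic. The condition $\phi=0$ holds for graded Lie algebras, for all minimal $L_\infty$-algebroids, and for all algebroids concentrated in degrees $-1$ and $0$. Thus \cite[Theorem 5.11]{LT} remains true over an arbitrary ring and in the presence of an anchor and of higher brackets.

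Next, let $A$ contain $\mathbb Q$. Choose $p$ generators of $\g_{\ev}$. They give a $p$-parameter formal family of gauge transformations, in which the stabilizer of the zero Maurer-Cartan element is a formal subscheme $Z$. Our main result (Theorem \ref{thm:main}) is an isomorphism
\[
\bd\simeq\Ber(\g)\otimes\cH[2p]
\]
in the derived category of right $U$-modules, valid with no assumption on $\g$. Here $\cH$ is the de Rham complex of $Z$ with supports in the origin, equipped with a Gauss-Manin action. For Noetherian $A$ it is identified with the classical local de Rham complex of Hartshorne, taken relative to $A$ (Proposition \ref{prop:deRham}). The extra factor can be complicated: the local cohomology of any complex algebraic singularity occurs as a fibre of some $\bd$ (Example \ref{ex:levels}).

Still in characteristic zero, we prove that $\bd\simeq\Ber(\g)[2r]$ if $\phi$ has constant rank $r$ (Theorem \ref{thm:constant}). For connective algebroids on smooth manifolds, that is, for non-negatively graded $Q$-manifolds, and likewise on smooth affine varieties, the converse holds. If the rank of $\phi$ jumps, then $\bd$ is not even perfect over $A$ (Theorem \ref{thm:criterion}). None of this is visible when $A=\bk$ is a field. The rank is then automatically constant, and Theorem \ref{thm:constant} reduces to the Koszul dual form of \cite[Conjecture 5.25]{LT}. We give no general formula in mixed characteristic when $\phi\neq0$; Example \ref{ex:abelian} shows that over $\mathbb Z$ constant rank is not enough to make $\bd$ a line.

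Our proofs use local cohomology in place of the perturbation theory of \cite{LT}. Two ideas are taken from Sections 6 and 7 of that paper: the divergence arises from integration by parts on Laurent series, and even cocycles allow one to compute the dual. The automorphism of Section \ref{sec:gauge} is an integral version of the exponential of a homotopy, a device that goes back to Sullivan \cite{Sul}. Proposition \ref{prop:deRham} is in the spirit of Bhatt's comparison \cite{Bha} of derived and classical de Rham cohomology.

Section \ref{sec:recollection} sets up enveloping algebras, and Section \ref{sec:ber} constructs the Berezinian module together with a morphism $\Ber(\g)\to\bd$. Gauge transformations are introduced in Section \ref{sec:gauge}. Section \ref{sec:anyring} deals with arbitrary rings and Section \ref{sec:charzero} with characteristic zero. Examples are collected in Section \ref{sec:examples}.

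\subsection{Notation and conventions}
We fix a commutative ring $\bk$ and a commutative $\bk$-algebra $A$, concentrated in degree zero. To keep ranks constant we assume that $\Spec A$ is connected. Unadorned tensor products and duals are over $A$. Gradings are cohomological, the Koszul sign rule is in force, and products, limits and completions are formed in graded modules. Ideals and generators are always homogeneous.

For a finitely generated projective graded $A$-module $V=V_{\ev}\oplus V_{\od}$, put $\bS(V)=\operatorname{Sym}(V_{\ev})\otimes\Lambda(V_{\od})$ and $\hat\bS(V)=\prod_k\bS^k(V)$. We call $k$ the \emph{weight}. For a graded $A$-module $M$ we write $\hat\bS(V)\hot M=\prod_k(\bS^k(V)\otimes M)$. A map of finitely generated projective modules has \emph{constant rank} $r$ if its image is a direct summand of rank $r$.

\section{Recollection: $L_\infty$-algebroids and their enveloping algebras}\label{sec:recollection}

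The material of this section is a form of relative Koszul duality, cf.\ \cite{Pos,Nui,TV}. We include proofs because we work over an arbitrary ring.

\begin{defi}
An \emph{$L_\infty$-algebroid} over $A$ is a finitely generated projective graded $A$-module $\g$ together with a $\bk$-linear derivation $\ell$ of degree $1$ of
\[
C=\hat\bS(E),\qquad E=\g^*[-1],
\]
such that $\ell^2=0$ and $\ell(I)\subset I$, where $I=\ker(C\to A)$.
\end{defi}

The restriction $\ell:A\to I$ is the \emph{anchor}. The differential $\ell_1$ induced on $E=I/I^2$ is $A$-linear, and its dual is the differential of $\g$. In particular, $\phi:\g_{\ev}\to\g_{\od}$ is dual to $\ell_1:E_{\ev}\to E_{\od}$. We call $\g$ \emph{connective} if it is concentrated in degrees $\leq0$. We put $n=\rk\g_{\ev}$, $m=\rk\g_{\od}$ and, following \cite{LT},
\[
|\g|=\sum_{i\text{ even}}(1-i)\rk\g^i+\sum_{i\text{ odd}}i\rk\g^i.
\]

Let $C^*=\bigoplus_{k\geq0}\bS^k(E)^*$ and $I^*=\bigoplus_{k\geq1}\bS^k(E)^*$. The \emph{enveloping algebra} $U$ is the graded $\bk$-algebra obtained by adjoining to $A$ symbols $\tau_c$ of degree $|c|+1$, additive in $c\in I^*$ and subject to
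\begin{equation}\label{eq:relations}
\tau_{ac}=a\tau_c,\qquad \tau_ca-a\tau_c=c(\ell a),\qquad a\in A.
\end{equation}
Filter $U$ by giving $\tau_c$ order $k$ for $c\in\bS^k(E)^*$. Then $\gr U$ is the tensor algebra of $I^*[-1]$ over $A$. Indeed, if $I^*$ is free, $U$ is the smash product of $A$ with a free $\bk$-algebra whose generators act by derivations. The general case is a retract of this one: add to $I^*$ a complement whose elements commute with $A$.

Let $\tau\in I\hot U$ be the element of degree $1$ with $(c\otimes1)\tau=\tau_c$. For a graded left $U$-module $M$ and an $A$-linear operator $d_M$ of degree $1$ on it, the formula
\begin{equation}\label{eq:left}
D(f\otimes\mu)=\ell f\otimes\mu+(-1)^{|f|}f\,(\tau\mu+1\otimes d_M\mu)
\end{equation}
defines an operator on $C\hot M$ satisfying the Leibniz rule. Take first $M=U$ and $d_M=0$. Then $D^2$ is $C$-linear and right $U$-linear, so $\Theta=D^2(1)\in I\hot U$ commutes with $A$. Hence there is a derivation $d$ of $U$ with $d(A)=0$ and $(1\otimes d)\tau=-\Theta$. For arbitrary $(M,d_M)$ we then have
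\begin{equation}\label{eq:square}
D^2(1\otimes\mu)=1\otimes d_M^2\mu+\big((1\otimes[d_M,-])\tau-(1\otimes d)\tau\big)\mu.
\end{equation}
For $(M,d_M)=(U,d)$ this gives $D^2=1\otimes d^2$, whence $(1\otimes d^2)\tau=D^2D(1)=DD^2(1)=0$. So $(U,d)$ is a filtered dg algebra, and $\gr U$ is the cobar construction over $A$ of the coalgebra $(C^*,\ell_1^*)$.

For a left dg $U$-module $M$, denote the dg $C$-module $(C\hot M,D)$ by $\CE^\bullet(M)$. In particular,
\[
P=\CE^\bullet(U)
\]
is a dg $(C,U)$-bimodule. For a right dg $U$-module $N$ we have the dg $C$-module
\[
\CE_\bullet(N)=\varinjlim_s\Hom_{U^{\op}}(P/I^sP,N)\cong N\otimes C^*.
\]
We view its elements as $A$-linear maps $\psi:C\to N$, with $(\psi f)(g)=\psi(fg)$. Its differential satisfies
\begin{equation}\label{eq:right}
(D\psi)(1)=d_N\psi(1)-(-1)^{|\psi|}\psi(\tau),
\end{equation}
where $\psi(\tau)=\nu\tau_c$ for $\psi=\nu\otimes c\in N\otimes I^*$, and $\psi(\tau)=0$ for $\psi\in N\otimes\bS^0(E)^*$.

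\begin{prop}\label{prop:koszul}\leavevmode
\begin{enumerate}
\item Left dg $U$-module structures on a graded $A$-module $M$ correspond bijectively to differentials making $C\hot M$ a dg $C$-module. In particular, $A$ is a left dg $U$-module with $\CE^\bullet(A)=C$.
\item Right dg $U$-module structures on a graded $A$-module $N$ correspond bijectively to differentials making $N\otimes C^*$ a dg $C$-module.
\item The evaluation map $\CE_\bullet(N)\otimes_CP\to N$ is a quasi-isomorphism of right dg $U$-modules.
\item $\CE^\bullet(M)$ represents $\RHom_U(A,M)$.
\end{enumerate}
In (1) and (2), an $A$-linear map of degree zero is a map of dg $U$-modules if and only if the induced map of $C$-modules commutes with the differentials.
\end{prop}

\begin{proof}
An operator on $C\hot M$ satisfying the Leibniz rule is $I$-adically continuous, so it is determined by its restriction to $M$. The Leibniz rule for elements of $A$ says that it has the form \eqref{eq:left}, for unique operators $d_M$ and $\tau_c$ obeying \eqref{eq:relations}. Now (1) follows from \eqref{eq:square}.

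Similarly, an operator $D$ on $N\otimes C^*$ satisfying the Leibniz rule is determined by the map $\psi\mapsto(D\psi)(1)$. Formula \eqref{eq:right} defines $d_N$ and operators $\nu\mapsto\nu\tau_c$, and the Leibniz rule for elements of $A$ gives \eqref{eq:relations}. The operator $D^2$ is $C$-linear, so it vanishes if and only if $(D^2\psi)(1)=0$ for all $\psi$. For $\psi=\nu\otimes1$ this element is $d_N^2\nu$. For $\psi=\nu\otimes c$ with $c\in I^*$ it is $\pm\big(d_N(\nu\tau_c)-d_N(\nu)\tau_c-(-1)^{|\nu|}\nu\,d\tau_c\big)$, since $\tau$ is a cocycle in $P$. This proves (2). The assertion about maps follows from \eqref{eq:left} and \eqref{eq:right}.

For (3), filter $\CE_\bullet(N)\otimes_CP=N\otimes C^*\otimes U$ by the sum of the weight in $C^*$ and the order in $U$. The associated graded complex is $N$ tensored with the standard twisted tensor product of $C^*$ and its cobar construction. The latter is the sum of $A$ and a contractible complex of $A$-modules. Hence the inclusion $N\to N\otimes C^*\otimes U$ is a quasi-isomorphism, and it is a section of the evaluation map.

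For (4), the left module $\CE_\bullet(U)=U\otimes C^*$ is cofibrant, as it is filtered with quotients $U\otimes\bS^k(E)^*$. We have $\Hom_U(\CE_\bullet(U),M)=\CE^\bullet(M)$. The cocycle $1\in C$ gives a map $\CE_\bullet(U)\to A$, which is a quasi-isomorphism by the filtration argument used for (3).
\end{proof}

\begin{defi}
The \emph{dualizing complex} of $\g$ is $\bd=\RHom_U(A,U)\in D(U^{\op})$. It is represented by $P$.
\end{defi}

\begin{rem}\label{rem:strict}
If $\g$ is a dg Lie algebra or a dg Lie-Rinehart algebra in characteristic zero, then $U$ maps to the usual enveloping algebra, the generators of order $\geq2$ going to zero. By the PBW theorem, the associated graded map is the Koszul quasi-isomorphism $\gr U\to\bS(\g)$. So our dualizing complex is the usual one. In the same way $U\simeq\bS(\g)$, over any ring, if the anchor vanishes and $\ell=\ell_1$.
\end{rem}

\section{Local cohomology and the Berezinian module}\label{sec:ber}

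Let $R$ be a commutative dg algebra and $\fa$ a finitely generated ideal, not necessarily closed under the differential. Choose even elements $a_1,\dots,a_k$ generating an ideal with the same radical. The differential of a dg $R$-module $X$ extends to its localizations. Hence the \v Cech complex
\[
\RG_{\fa}X=\operatorname{Tot}\Big(X\to\bigoplus_iX[a_i^{-1}]\to\bigoplus_{i<j}X[(a_ia_j)^{-1}]\to\cdots\Big)
\]
is a dg $R$-module, and so is each of its cohomology modules $H^i_{\fa}(X)$ in the \v Cech direction. We use the following standard facts. Up to natural quasi-isomorphism, $\RG_{\fa}X$ depends only on the radical of $\fa+\operatorname{Ann}X$, and $\RG_{\fa+\fb}\simeq\RG_{\fa}\RG_{\fb}$. If $H^i_{\fa}(X)=0$ for $i\neq h$, then truncation in the \v Cech direction gives $\RG_{\fa}X\simeq H^h_{\fa}(X)[-h]$.

If $V$ is an even projective $A$-module of rank $h$ and $M$ is a graded $A$-module, then
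\begin{equation}\label{eq:local}
H^i_{(V)}\big(\hat\bS(V)\hot M\big)=
\begin{cases}H^h_{(V)}(\bS(V))\otimes M,&i=h,\\0,&i\neq h.\end{cases}
\end{equation}
Completion has no effect here because it does not change Koszul homology. Locally on $\Spec A$, the module $H^h_{(V)}(\bS(V))$ is free on the Laurent monomials in a basis of $V$ all of whose exponents are negative.

Now put
\[
\Sigma=H^m_I(C)[-m]\simeq\RG_IC.
\]
This module is graded by weight. Let $\Ber(\g)$ be its component of highest weight, and let $\int:\Sigma\to\Ber(\g)$ be the projection. If $x^1,\dots,x^n$ and $y^1,\dots,y^m$ are local bases of $E_{\od}$ and $E_{\ev}$, then $\Ber(\g)$ is spanned by
\[
\mathcal B=\frac{x^1\cdots x^n}{y^1\cdots y^m}.
\]
Thus $\Ber(\g)$ is the invertible module $\det(\g_{\ev})^{-1}\otimes\det(\g_{\od})$, placed in degree $|\g|$. The map sending $g$ to $\psi_g=(f\mapsto\int gf)$ is an isomorphism of graded $C$-modules $\Sigma\to\Ber(\g)\otimes C^*$, as one sees on local monomial bases. So Proposition \ref{prop:koszul}(2) justifies the following definition.

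\begin{defi}
The \emph{Berezinian module} is $\Ber(\g)$ with the right dg $U$-module structure for which $\CE_\bullet(\Ber(\g))=\Sigma$. More generally, for a left dg $U$-module $M$, the right dg $U$-module $\Ber(\g)\otimes M$ is defined by
\[
\CE_\bullet(\Ber(\g)\otimes M)=\Sigma\otimes_C\CE^\bullet(M).
\]
\end{defi}

The construction of $\Ber(\g)$ is compatible with localization of $A$, so the next statement describes the action completely.

\begin{prop}\label{prop:divergence}
Suppose that $E$ has a basis $\{\xi^a\}$, and let $\nabla(\ell)=\sum_a\partial(\ell\xi^a)/\partial\xi^a\in I$ be the divergence of $\ell$. Then
\[
\mathcal B\,\tau_c=c(\nabla(\ell))\,\mathcal B
\]
for every $c$ in the basis of $I^*$ dual to the monomials in the $\xi^a$.
\end{prop}

\begin{proof}
We integrate by parts, as in \cite[Section 6]{LT}. For a Laurent monomial $g\in H^m_I(C)$ we have
\[
\ell g=\sum_a\ell(\xi^a)\frac{\partial g}{\partial\xi^a}
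=\sum_a\frac{\partial}{\partial\xi^a}\big(\ell(\xi^a)g\big)-\nabla(\ell)g.
\]
No signs appear, since $\xi^a$ and $\ell\xi^a$ have opposite parities. The map $\int$ kills partial derivatives, so $(D\psi_g)(1)=-(-1)^{|\psi_g|}\psi_g(\nabla(\ell))$. By \eqref{eq:right}, $\psi_g(\tau)=\psi_g(\nabla(\ell))$. Up to sign, each $\mathcal B\otimes c$ is one of the $\psi_g$.
\end{proof}

For a graded Lie algebra, $\nabla(\ell)$ is the linear function $e\mapsto\operatorname{str}(\operatorname{ad}_e)$, see the proof of \cite[Corollary 5.17]{LT}. In that case $\Ber(\g)$ is the module appearing in \cite[Theorem 5.11]{LT}.

By \eqref{eq:local} and Proposition \ref{prop:koszul}(3), we obtain a canonical morphism in $D(U^{\op})$:
\begin{equation}\label{eq:norm}
\Ber(\g)\simeq\Sigma\otimes_CP\simeq\RG_IP\longrightarrow P=\bd.
\end{equation}

\section{Formal gauge transformations}\label{sec:gauge}

Fix generators $e_1,\dots,e_p$ of $\g_{\ev}$ and $\varepsilon_1,\dots,\varepsilon_q$ of $\g_{\od}$. Let $W$ be the commutative dg $\bk$-algebra on even divided power variables $z_i$, odd variables $u_i$ and $\theta_j$, and even polynomial variables $v_j$, with
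\[
|z_i|=-|e_i|,\qquad|\theta_j|=-|\varepsilon_j|,\qquad\delta z_i^{(k)}=z_i^{(k-1)}u_i,\qquad\delta\theta_j=v_j.
\]
Give $z_i^{(k)}$ weight $k$ and the other variables weight $1$. Put
\[
R=C\hot_{\bk}W,\qquad\widetilde P=P\hot_{\bk}W,\qquad K=R/IR=A\hot_{\bk}W.
\]
The completions are taken with respect to the total weight in $E$ and $W$, and $F^\bullet$ denotes the corresponding decreasing filtration. For $e\in\g$, let $\iota_e$ be the $A$-linear derivation of $C$ given by contraction with $e$.

\begin{prop}\label{prop:gauge}
There are $W$-linear filtered automorphisms $\Phi$ of the dg algebra $R$ and of the right dg $U$-module $\widetilde P$ such that $\Phi(fg)=\Phi(f)\Phi(g)$ for $f\in R$, $g\in\widetilde P$. They satisfy $\Phi(a)\equiv a\pmod{F^1}$ for $a\in A$, and
\begin{equation}\label{eq:linear}
\Phi(\xi)\equiv\xi+\sum_i\big(u_i\iota_{e_i}\xi+z_i\iota_{e_i}\ell_1\xi\big)+\sum_j\big(v_j\iota_{\varepsilon_j}\xi+\theta_j\iota_{\varepsilon_j}\ell_1\xi\big)\pmod{F^2}
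\end{equation}
for $\xi\in E$.
\end{prop}

\begin{proof}
We treat $R$ and $\widetilde P$ together, writing their differentials as $D+\delta$. Any continuous $A$-linear operator on $R$ extends to $\widetilde P=R\hot U$ by acting on the first factor. We construct one automorphism for each generator.

For an even generator $e$, with variables $z,u$, let $L_e=[D,\iota_e]$ and
\[
\Phi_e=(1+u\iota_e)\exp(zL_e),\qquad\exp(zL_e)=\sum_{k\geq0}z^{(k)}L_e^k.
\]
Both factors are invertible and multiplicative, since $L_e$ and $\iota_e$ are derivations and $u^2=0$. We have $[D+\delta,u\iota_e]=-uL_e$ and $[D+\delta,\exp(zL_e)]=uL_e\exp(zL_e)$. Hence $\Phi_e$ commutes with $D+\delta$.

For an odd generator $\varepsilon$, with variables $\theta,v$, let $T$ be the translation $\xi\mapsto\xi+v\iota_\varepsilon\xi$, $\xi\in E$, fixing $A$ and $W$. Since $T\equiv1$ modulo the non-zero-divisor $v$, we can write $T^{-1}DT=D+vG$ for a unique $W$-linear odd derivation $G$. Put
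\[
\Phi_\varepsilon=T(1-\theta G).
\]
This is again invertible and multiplicative. From $(D+vG)^2=0$ we get $DG+GD+vG^2=0$, and $G$ anticommutes with $\delta$. Therefore
\[
(D+vG+\delta)(1-\theta G)=D+\delta+\theta(DG+vG^2+\delta G)=(1-\theta G)(D+\delta),
\]
so $\Phi_\varepsilon$ commutes with $D+\delta$.

The operators $\iota_e$, $L_e$, $T$ and $G$ are right $U$-linear on $\widetilde P$. Moreover, $T$ preserves the filtration, and the other three lower it by at most one. So $\Phi_e$, $\Phi_\varepsilon$ and their inverses are filtered. Let $\Phi=\Phi_{e_1}\cdots\Phi_{e_p}\Phi_{\varepsilon_1}\cdots\Phi_{\varepsilon_q}$. The congruences follow from $L_e\xi\equiv\iota_e\ell_1\xi$ and $G\xi\equiv-\iota_\varepsilon\ell_1\xi$ modulo $F^1$.
\end{proof}

Write $t:C\to R$ for the restriction of $\Phi$, and also for its composition with $R\to K$. The quotient $\Omega=K/(\theta,v)$ is the de Rham algebra, relative to $A$, of the ring $B=\Omega/(u)$ of divided power series in the $z_i$. Let $t_0:C\to B$ and $t_1:C\to\Omega^1$ be the $0$-form and $1$-form components of $t$. Explicitly, $t_0$ is $\exp(z_1L_{e_1})\cdots\exp(z_pL_{e_p})$ followed by reduction modulo $I$. It describes the effect of the gauge transformation with parameters $z_i$ on the zero Maurer-Cartan element.

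\begin{defi}
The \emph{stabilizer} $Z$ is the formal subscheme cut out by the ideal $\ff=t_0(I)B$.
\end{defi}

As $B$ is even, $\ff$ is generated by $t_0(E_{\ev})$. We have $\delta t_0=t_1\ell$ and $t_1(fg)=t_0(f)t_1(g)+t_1(f)t_0(g)$. The second identity gives $t_1(I^2)\subset\ff\,\Omega^1$, and so
\begin{equation}\label{eq:jacobian}
\delta\,t_0(y)\equiv t_1(\ell_1y)\pmod{\ff\,\Omega^1},\qquad y\in E_{\ev}.
\end{equation}

\begin{lem}\label{lem:everything}
If $\phi=0$, then $\ff=0$.
\end{lem}

\begin{proof}
By \eqref{eq:jacobian}, $\ff$ is stable under all $\partial/\partial z_i$. Its elements have no constant term. But every coefficient of a divided power series is the constant term of one of its iterated derivatives.
\end{proof}

\section{Dualizing complexes over an arbitrary ring}\label{sec:anyring}

The cone of \eqref{eq:norm} is built from finitely many localizations $P[f^{-1}]$ with $f\in I$ even. The following lemma gives a way of showing that they are acyclic.

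\begin{lem}\label{lem:retract}
Let $t:C\to K'$ be a map of commutative dg algebras. Suppose that $K'$ is complete for a multiplicative filtration by subcomplexes $K'=F^0\supset F^1\supset\cdots$ with $t(I)\subset F^1$, and that
\begin{enumerate}
\item[(a)] $\gr K'\cong\bS(E)\otimes\bigoplus_{i\geq0}J_i$ as an $\bS(E)$-module, where $J_i$ is a finitely generated projective $A$-module of weight $i$ and $J_0=A\cdot1$;
\item[(b)] $t(I)$ lies in the radical of an ideal generated by finitely many even coboundaries $v_j=d\theta_j$.
\end{enumerate}
Then \eqref{eq:norm} is an isomorphism.
\end{lem}

\begin{proof}
We first show that the dg $C$-module $P$ is a retract of a dg $K'$-module. Lifting the $J_i$ to $K'$, with $1$ lifted to $1$, gives a filtered isomorphism of graded $C$-modules $K'\cong\prod_iC\otimes J_i$. Let $X$ be the dg $K'$-module of continuous $C$-linear maps $K'\to P$, where $P$ has the $I$-adic topology. As a graded $C$-module,
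\[
X=\varprojlim_s\bigoplus_i\Hom_A(J_i,P/I^sP)=C\hot M,\qquad M=\bigoplus_iJ_i^*\otimes U.
\]
By Proposition \ref{prop:koszul}, $M$ is a left dg $U$-module with $X=\CE^\bullet(M)$. Evaluation at $1$ is a chain map $X\to P$, induced by the projection $\pi:M\to J_0^*\otimes U=U$. So $\pi$ is a map of dg $U$-modules. As a complex, $M=X/IX$ consists of the continuous $C$-linear maps $K'\to P/IP=U$. The composite $K'\to K'/F^1=A\to U$ is therefore a cocycle $\mu\in M$ with $\pi(\mu)=1$. The map of dg $U$-modules $U\to M$ sending $1$ to $\mu$ is a section of $\pi$. Hence $P$ is a retract of $X$.

It remains to show that $X[f^{-1}]$ is acyclic for even $f\in I$. By (b), the $v_j$ generate the unit ideal of $K'[t(f)^{-1}]$, so the \v Cech complex $\RG_{(v)}(X[f^{-1}])$ is acyclic. In each of its terms other than $X[f^{-1}]$ some $v_j$ is invertible, and multiplication by $\theta_j/v_j$ contracts that term. Hence $X[f^{-1}]$ is acyclic.
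\end{proof}

\begin{theorem}\label{thm:anyring}
Let $\g$ be an $L_\infty$-algebroid over a commutative ring $A$. Suppose that $\phi=0$, or that $A$ is annihilated by a positive integer. Then \eqref{eq:norm} is an isomorphism $\Ber(\g)\simeq\bd$ in $D(U^{\op})$.
\end{theorem}

\begin{proof}
Suppose that $\phi=0$. We apply Lemma \ref{lem:retract} to the map $t:C\to K$ of Section \ref{sec:gauge}. The terms of \eqref{eq:linear} containing $z_i$ vanish, so $\gr t$ maps $E$ to the free $A$-module on the $u_i,v_j,\theta_j$. This map is split injective, because the $e_i$ and $\varepsilon_j$ generate the projective module $\g$. This gives (a). By Lemma \ref{lem:everything}, $t(I)$ lies in the ideal $(u,\theta,v)$ of $K$. The ideal $(u,\theta)$ is nilpotent and $v_j=\delta\theta_j$, so (b) holds.

Suppose instead that $sA=0$ with $s>0$. Let $y_j$ be finitely many generators of $E_{\ev}$. Then $\ell(y_j^s)=0$. The lemma applies to the exterior algebra over $C$ on odd variables $\theta_j$ of weight $1$, with $d\theta_j=y_j^s$.
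\end{proof}

\section{Dualizing complexes in characteristic zero}\label{sec:charzero}

In this section $\bk$ contains $\mathbb Q$. Thus $B=A[[z_1,\dots,z_p]]$, and $R$ is a completed symmetric algebra over $A$. Consider its dg ideals
\[
\fm=F^1R,\qquad\fa=IR,\qquad\fb=t(I)R=\Phi(\fa).
\]
By \eqref{eq:linear}, the images of $\fa$ and $\fb$ in $\fm/\fm^2$ are two copies $E$ and $E'$ of $E$. Their sum is direct and has a projective complement $V$. Lift $E'$ to $\fb$ and $V$ to $\fm$, linearly over $A$. This gives an isomorphism of graded $C$-algebras
\begin{equation}\label{eq:coordinates}
R\cong\hat\bS(E\oplus E'\oplus V).
\end{equation}
Under it $\fb=(E')$ by Nakayama's lemma, since $\fb$ is generated by $t(E)$ and so $\fb/\fm\fb\cong E'$. Let $\fz$ be the ideal generated by $V_{\ev}$, and let $h=\rk V_{\ev}$.

For $s\geq1$, consider the dg $C$-module $X_s=H^h_{\fz}(R/\fb^s)[-h]$. By \eqref{eq:local} and \eqref{eq:coordinates}, its underlying graded module is
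\[
X_s=C\otimes\cH_s,\qquad\cH_s=\bS^{<s}(E')\otimes\Lambda(V_{\od})\otimes H^h_{\fz}(\bS(V_{\ev}))[-h].
\]
Apply Proposition \ref{prop:koszul}(1) to the $I$-adic completion of $X_s$. We find that $\cH_s$ is a left dg $U$-module, and that the projections $\cH_{s+1}\to\cH_s$ are maps of dg $U$-modules.

\begin{defi}
The \emph{local de Rham module} of the stabilizer is the left dg $U$-module $\cH=\varprojlim_s\cH_s$.
\end{defi}

To explain the name, let $A'$ be a Noetherian $A$-algebra, and let $\Omega_{A'}=A'[[z]]\otimes_{A'}\Lambda(u)$ be the de Rham algebra of $A'[[z]]$ over $A'$. The \emph{local de Rham complex} of $Z_{A'}$ is
\[
\dR_0(Z_{A'})=\varprojlim_s\RG_{(z)}\big(\Omega_{A'}/(\ff,u)^s\big).
\]
In words, one completes the de Rham complex along $Z_{A'}$ and takes supports in the origin. The result depends only on the radical of $\ff A'[[z]]$. When $A'$ is a field and the $z_i$ have degree zero, it computes the local de Rham cohomology of \cite[Chapter III]{Har}.

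\begin{prop}\label{prop:deRham}
Let $A'$ be a Noetherian $A$-algebra which is perfect as an $A$-module. Then $\cH\otimes^{\mathbb L}A'\simeq\dR_0(Z_{A'})$. In particular, $\cH\simeq\dR_0(Z)$ in $D(A)$ if $A$ is Noetherian.
\end{prop}

\begin{proof}
As a complex, $\cH_s=H^h_{\fz}(K/\fb^sK)[-h]$. Its weight is bounded above and is not lowered by the differential. So $\cH_s$ has an exhaustive increasing filtration whose quotients are bounded complexes of projective $A$-modules, and $\cH_s\otimes^{\mathbb L}A'=\cH_s\otimes A'$. Put $K_{A'}=A'\hot_{\bk}W$. In $K_{A'}/\fb^s$ the ideals $\fz$ and $(z,v)$ have the same radical. Since $A'$ is perfect, derived tensoring with it commutes with homotopy limits. The towers are surjective, so we get
\[
\cH\otimes^{\mathbb L}A'\simeq\varprojlim_s\RG_{(z,v)}(K_{A'}/\fb^s).
\]
The projection $K_{A'}\to\Omega_{A'}$ maps this complex to $\dR_0(Z_{A'})$. We show that this map is a quasi-isomorphism.

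Let $Q=A'[[z,v]]=K_{A'}/(u,\theta)$, and let $\mathfrak q\subset Q$ be the image of $\fb$. Regard $Q$ also as a subring of $K_{A'}$. The ideal $(u,\theta)$ is nilpotent, so both limits may be computed with the powers of $\mathfrak q$ in place of those of $\fb$ and $(\ff,u)$. Filter both by the degree in $u$; these filtrations are finite. Apart from the \v Cech differential, the associated graded differential is the $Q$-linear Koszul differential $\theta_j\mapsto v_j$. So the associated graded map is obtained by applying $\Lambda(u)\otimes\operatorname{holim}_s\RG_{(z,v)}$ to
\[
Q/(v)\otimes^{\mathbb L}_QQ/\mathfrak q^s\longrightarrow Q/\big((v)+\mathfrak q^s\big).
\]
The graded ring $Q$ is Noetherian. By the Artin-Rees lemma, the towers $\Tor_i^Q(Q/(v),Q/\mathfrak q^s)$ are pro-zero for $i>0$, and they vanish for $i>q$. Hence the induced map of homotopy limits is a quasi-isomorphism.
\end{proof}

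The ideal $\fb$ defines a family over $\g[1]$ whose fibre over the zero section is the stabilizer. The action of $U$ on $\cH$ can be thought of as the Gauss-Manin connection of this family. We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\g$ be any $L_\infty$-algebroid over a commutative $\mathbb Q$-algebra $A$, and let $\cH$ be the local de Rham module of its stabilizer, formed using $p$ generators of $\g_{\ev}$. Then there is an isomorphism in $D(U^{\op})$
\[
\bd\simeq\Ber(\g)\otimes\cH[2p].
\]
\end{theorem}

\begin{proof}
The automorphism $\Phi$ is $W$-linear and takes $\fa^s\widetilde P$ onto $\fb^s\widetilde P$. It therefore induces an isomorphism of towers of right dg $U$-modules
\begin{equation}\label{eq:swap}
\RG_{(z,v)}\big(\widetilde P/\fa^s\widetilde P\big)\cong\RG_{(z,v)}\big(\widetilde P/\fb^s\widetilde P\big).
\end{equation}
We compute the two sides.

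We have $\widetilde P/\fa^s\widetilde P=(P/I^sP)\hot_{\bk}W$. By \eqref{eq:local}, the left side is quasi-isomorphic to
\[
(P/I^sP)\otimes_{\bk}H^{p+q}_{(z,v)}(W)[-p-q].
\]
The complex $H^{p+q}_{(z,v)}(W)$ is the tensor product of the complexes $z_i^{-1}\bk[z_i^{-1}]\otimes_{\bk}\Lambda(u_i)$ and $v_j^{-1}\bk[v_j^{-1}]\otimes_{\bk}\Lambda(\theta_j)$. These contract onto the lines spanned by $u_i/z_i$ and $\theta_j/v_j$, of degrees $1$ and $-1$ respectively. So the left side of \eqref{eq:swap} is quasi-isomorphic to $(P/I^sP)[-2p]$.

On the right side, the ideal $(z,v)+\fb=\Phi((z,v)+\fa)$ has the same radical as $\fm$. By \eqref{eq:coordinates}, so does $\fa+\fz+\fb$. Hence we may replace $\RG_{(z,v)}$ by $\RG_I\RG_{\fz}$. As a graded module,
\[
\widetilde P/\fb^s\widetilde P=\hat\bS(V)\hot\big(\bS^{<s}(E')\otimes P\big).
\]
By \eqref{eq:local}, its local cohomology at $\fz$ is concentrated in degree $h$. The multiplication map $(R/\fb^s)\otimes_CP\to\widetilde P/\fb^s\widetilde P$ identifies this cohomology, shifted by $[-h]$, with the dg module $X_s\otimes_CP$. The underlying graded module of the latter is $\cH_s\otimes P$, and $\cH_s$ is projective over $A$. So its local cohomology at $I$ is concentrated in degree $m$. The right side of \eqref{eq:swap} is thus quasi-isomorphic to
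\[
\Sigma\otimes_CX_s\otimes_CP=\Sigma\otimes_C\CE^\bullet(\cH_s)\otimes_CP=\CE_\bullet(\Ber(\g)\otimes\cH_s)\otimes_CP.
\]
The first equality holds because every element of $\Sigma$ is killed by a power of $I$. By Proposition \ref{prop:koszul}(3), this module is quasi-isomorphic to $\Ber(\g)\otimes\cH_s$.

All these quasi-isomorphisms are right $U$-linear and natural in $s$. The towers $(P/I^sP)[-2p]$ and $\Ber(\g)\otimes\cH_s$ therefore have the same homotopy limit. Both are surjective, so $P[-2p]\simeq\Ber(\g)\otimes\cH$.
\end{proof}

\subsection{The constant rank condition}
We now ask when the dualizing complex is a line.

\begin{theorem}\label{thm:constant}
Let $\g$ be an $L_\infty$-algebroid over a commutative $\mathbb Q$-algebra $A$. If $\phi$ has constant rank $r$, then $\bd\simeq\Ber(\g)[2r]$ in $D(U^{\op})$.
\end{theorem}

\begin{proof}
Let $Y$ be a graded complement to the kernel of $\ell_1$ in $E_{\ev}$. It has rank $r$, and $\ell_1$ maps it isomorphically onto a direct summand of $E_{\od}$. Let $\fc$ be the dg ideal of $C$ generated by $Y$ and $\ell(Y)$. The map $\ell:Y\to C/YC$ is $A$-linear; let $Y'\subset C$ be the image of an $A$-linear lift. With $\bar E=E/(Y\oplus\ell_1Y)$, we obtain an isomorphism of graded $A$-algebras
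\begin{equation}\label{eq:split}
C\cong\hat\bS(Y\oplus Y'\oplus\bar E),\qquad\fc=(Y,Y').
\end{equation}
So $\bar C=C/\fc\cong\hat\bS(\bar E)$ defines an $L_\infty$-algebroid $\bar\g$, and its map $\phi$ is zero. We mark the objects attached to $\bar\g$ with a bar.

The projection $\pi:C\to\bar C$ induces a filtered map of dg algebras $\bar U\to U$, $\tau_c\mapsto\tau_{c\circ\pi}$. The map $E\to\bar E$ is a homotopy equivalence, and in characteristic zero so are its symmetric powers. In each order, $\gr U$ has a finite filtration whose quotients are sums of shifted tensor products of the complexes $\bS^k(E)^*$. Hence $\bar U\to U$ is a quasi-isomorphism. Restriction along it is an equivalence of derived categories taking $\bd$ to the dualizing complex of $\bar\g$, which is $\Ber(\bar\g)$ by Theorem \ref{thm:anyring}. It remains to show that $\Ber(\g)$ restricts to $\Ber(\bar\g)[-2r]$.

By \eqref{eq:right}, the complex $\CE_\bullet$ of the restricted module is the annihilator of $\fc$ in $\Sigma$. For a local basis $y^1,\dots,y^r$ of $Y$, consider
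\[
\gamma=\frac{\ell y^1\cdots\ell y^r}{y^1\cdots y^r}\in H^r_{(Y)}(C).
\]
This is a cocycle of degree $r$, annihilated by $\fc$. A change of basis multiplies the numerator by its determinant modulo $YC$, and multiplies the class of $1/(y^1\cdots y^r)$ by the inverse determinant. So $\gamma$ is globally defined, and it gives a map of dg $C$-modules $\bar C[-r]\to H^r_{(Y)}(C)$. Apply $H^{m-r}_I$ and use $H^{m-r}_IH^r_{(Y)}(C)=H^m_I(C)$. The result is a map of dg $C$-modules
\[
\bar\Sigma[-2r]\to\Sigma.
\]
In the coordinates \eqref{eq:split}, it is an isomorphism onto the annihilator of $\fc$. Proposition \ref{prop:koszul}(3), applied to $\bar\g$, finishes the proof.
\end{proof}

\begin{cor}
In the situation of Theorem \ref{thm:constant}, every perfect left dg $U$-module $M$ satisfies Poincar\'e duality:
\[
\CE^\bullet(M)\simeq\CE_\bullet(\Ber(\g)\otimes M)[2r].
\]
The same holds without the shift in the situation of Theorem \ref{thm:anyring}.
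\end{cor}

\begin{proof}
The left side is $\bd\otimes^{\mathbb L}_UM$. Compute it using the cofibrant resolution $\Sigma\otimes_CP$ of $\Ber(\g)$.
\end{proof}

\begin{rem}
If $A=\bk$ is a field, then $|\g|-2r=|H^\bullet(\g)|$. So the dualizing complex of a finite-dimensional $L_\infty$-algebra over any field is a line acted on by the divergence. It lies in degree $|H^\bullet(\g)|$ in characteristic zero, as \cite[Conjecture 5.25]{LT} predicts, but in degree $|\g|$ in positive characteristic.
\end{rem}

For the converse of Theorem \ref{thm:constant} we need the fibres of the stabilizer.

\begin{lem}\label{lem:smooth}
Suppose that $\g$ is connective or has zero anchor. Let $A\to\kappa$ be a map to a field, and let $r$ be the rank of $\phi\otimes\kappa$. Then, after a change of coordinates, $\ff\,\kappa[[z]]=(z_1,\dots,z_r)$. Consequently $\dR_0(Z_\kappa)\simeq\kappa[-2(p-r)]$.
\end{lem}

\begin{proof}
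Let $\mathfrak d\subset A$ be the ideal of $(r+1)$-minors of $\phi$, that is, the image of the map
\begin{equation}\label{eq:minors}
\Lambda^{r+1}E_{\ev}\otimes\Lambda^{r+1}(E_{\od})^*\to A
\end{equation}
induced by $\ell_1$, with gradings disregarded. We claim that $L_e(\mathfrak d)\subset\mathfrak d$ for every even generator $e$. If the anchor vanishes, then $L_e(A)=0$. If $\g$ is connective, then $C$ is non-negatively graded with $C^0=A$, so $L_e(A)=0$ unless $|e|=0$. For $|e|=0$, the derivation $L_e$ preserves $A$ and $I$ and commutes with $\ell$. It therefore acts on $E=I/I^2$ compatibly with its action on $A$, and this action commutes with $\ell_1$. So it commutes with \eqref{eq:minors}, which proves the claim.

It follows that the elements of $t_0(\mathfrak d)$ have all their coefficients in $\mathfrak d$, and hence vanish in $\kappa[[z]]$. We work in this ring from now on. Let $y_j$ generate $E_{\ev}$, so that the series $f_j=t_0(y_j)$ generate $\ff$. By \eqref{eq:jacobian}, the Jacobian matrix $(\partial f_j/\partial z_i)$ factors modulo $\ff$ through the base change of $\ell_1:E_{\ev}\to E_{\od}$ along $t_0$. So its $(r+1)$-minors lie in $\ff$. By \eqref{eq:linear}, it has rank $r$ at the origin.

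Choose homogeneous coordinates so that $z_1,\dots,z_r$ are among the $f_j$. The condition on minors then gives $\partial f_j/\partial z_i\in\ff$ for all $j$ and all $i>r$. The image of $\ff$ in $\kappa[[z_{r+1},\dots,z_p]]$ is thus a proper ideal stable under differentiation, and so it is zero. This proves the first statement.

For the second, the completed de Rham complex in $z_1,\dots,z_r$ contracts onto $\kappa$. Each of the other $p-r$ variables contributes the class $u_i/z_i$, of total degree $2$, as in the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $A$ be the ring of regular functions on a connected smooth affine variety over a field of characteristic zero, or the ring of smooth functions on a connected manifold. Let $\g$ be an $L_\infty$-algebroid over $A$ which is connective or has zero anchor. Then at every closed point $x$ of the variety or manifold, with residue field $\kappa$, we have
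\[
\bd\otimes^{\mathbb L}\kappa\simeq\kappa[2r(x)-|\g|],
\]
where $r(x)$ is the rank of $\phi$ at $x$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\phi$ has constant rank;
\item $\bd$ is isomorphic in $D(U^{\op})$ to a shift of $\Ber(\g)$;
\item $\bd$ is a perfect complex of $A$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
The $A$-module $\kappa$ is perfect, since near $x$ it is resolved by the Koszul complex of a system of local coordinates. The formula for the fibre now follows from Theorem \ref{thm:main}, Proposition \ref{prop:deRham} and Lemma \ref{lem:smooth}.

Theorem \ref{thm:constant} shows that (1) implies (2), and clearly (2) implies (3). Assume (3). A perfect complex whose fibre at $x$ is one-dimensional is a shifted line bundle in a neighbourhood of $x$. So $r(x)$ is locally constant, which gives (1).
\end{proof}

\section{Examples}\label{sec:examples}

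\begin{example}\label{ex:abelian}
Let $\lambda\in A$, and let $\g$ be the abelian dg Lie algebra over $A$ with basis $e,\varepsilon$ of degrees $-2,-1$ and with $de=\lambda\varepsilon$. Then $C$ has generators $x,y$ of degrees $3,2$, with $\ell y=\lambda x$, and $|\g|=2$. By Remark \ref{rem:strict}, $\bd$ is represented by $C\hot\bS(\g)$ with the differential
\[
D=x(e+\lambda\partial_y)+\varepsilon(y+\lambda\partial_e).
\]
Consider the direct summand in which the polynomial degree in $x,y$ equals that in $e,\varepsilon$. With $w=ey$, it is the free $A[[w]]$-module on $1$, $xe+\varepsilon y$, $\varepsilon y$ and $x\varepsilon$. For $f\in A[[w]]$ we have
\[
D\big((xe+\varepsilon y)f\big)=0,\qquad D(\varepsilon yf)=x\varepsilon\,(1+\lambda\partial_w)(wf).
\]
So its second cohomology is the cokernel of $1+\lambda\partial_w:wA[[w]]\to A[[w]]$. This map is the limit of the maps $wA[w]/(w^{s+1})\to A[w]/(w^s)$, whose cokernels are $A/(s!\lambda^s)$. If $A$ is a domain of characteristic zero and $\lambda\neq0$, these maps are injective. Then $H^2(\bd)$ has the direct summand
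\[
\varprojlim_sA/(s!\lambda^s).
\]
For $A=\mathbb Q[\lambda]$ this is $\mathbb Q[[\lambda]]$. So $\bd$ is not perfect, in agreement with Theorem \ref{thm:criterion}. For $A=\mathbb Z$ and $\lambda=1$ it is the profinite completion $\widehat{\mathbb Z}$, although $\phi$ has constant rank. Thus Theorem \ref{thm:constant} does not extend to $\mathbb Z$, and the hypotheses of Theorem \ref{thm:anyring} cannot simply be dropped.
\end{example}

\begin{example}\label{ex:levels}
Let $A=\mathbb C[a_1,\dots,a_n]$, and let $f=(f_1,\dots,f_m):\mathbb C^n\to\mathbb C^m$ be a polynomial map. The relative tangent complex of $f$ is an algebroid $\g$ concentrated in degrees $0$ and $1$. Its algebra $C$ has generators $x^1,\dots,x^n$ of degree $1$ and $y^1,\dots,y^m$ of degree $0$, with
\[
\ell a_i=x^i,\qquad\ell x^i=0,\qquad\ell y^j=\ell f_j.
\]
Take the generators $e_i$ dual to the $x^i$. The derivation $L_{e_i}$ acts on $A$ as $\partial/\partial a_i$ and kills $y^j-f_j$. Hence
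\[
t_0(y^j)=f_j(a+z)-f_j(a).
\]
The fibre of $Z$ at $a\in\mathbb C^n$ is therefore the formal germ at $a$ of the level set $X=f^{-1}(f(a))$. By Hartshorne's comparison theorems \cite[Chapters III and IV]{Har}, the local de Rham cohomology of this germ is the singular cohomology $H^\bullet(X,X\setminus\{a\};\mathbb C)$. Since $|\g|=n+m$, Theorem \ref{thm:main} and Proposition \ref{prop:deRham} give
\[
H^i\big(\bd\otimes^{\mathbb L}\kappa(a)\big)\cong H^{i+n-m}(X,X\setminus\{a\};\mathbb C).
\]
For instance, if $f=a_1a_2$, the fibre of $\bd$ at the origin is three-dimensional.

On the other hand, let $f:\mathbb C\to\mathbb C^2$ be given by $f(a)=(a^2,a^3)$. Then $\ff$ is generated by $z(2a+z)$ and $z(3a^2+3az+z^2)$, so $(z^3)\subset\ff\subset(z)$. By Proposition \ref{prop:deRham}, $\cH\simeq A$ in $D(A)$. Thus $\bd$ is a line, although $\phi=df$ drops rank at the origin. This shows that Theorem \ref{thm:criterion} needs its assumption on $\g$. Without it, the invertibility of $\bd$ is decided by the local de Rham complex of $Z$ and not by the rank of $\phi$.
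\end{example}

\end{document}
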